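\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{coro}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indic}{\mathds{1}}
\title{The Sabot--Tarr\`es--Zeng integral and the arcsine law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the integral formula of Sabot, Tarr\`es and Zeng, which normalizes the random potential of the Vertex Reinforced Jump Process (VRJP). When potential is transferred from one end of an edge to the other, the determinant of the Schr\"odinger operator varies quadratically. The integral in that direction is therefore an arcsine integral, and its value does not involve the conductance of the edge. All edges can then be erased, which leaves a product of Gamma integrals. The proof needs no matrix factorization, no matrix inverse and no inverse Gaussian integral.
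\end{abstract}

\section{Introduction}

This note gives a new proof of the main theorem of Sabot, Tarr\`es and Zeng \cite[Theorem~1]{STZ}. That theorem computes the normalizing constant of a multivariate inverse Gaussian law, and it underlies the representation of the VRJP by a random Schr\"odinger operator \cite{STZ,SZ}.

More precisely, let $\Delta^W$ be the Laplacian of a network with $n$ vertices and conductances $W_{i,j}\ge0$. Up to an affine change of variables, the theorem says that
\[
Z(W)=\int_{\{-\Delta^W+v>0\}}\frac{e^{-\frac12(v_1+\dots+v_n)}}{\sqrt{\det(-\Delta^W+v)}}\,dv
\]
does not depend on $W$. We show that $W_{1,2}$ disappears after a single integration, along the lines on which $v_1+v_2,v_3,\dots,v_n$ are constant. On such a line the exponential is constant and the determinant is a polynomial of degree two, so the integral to be computed is
\begin{equation}\label{arcsine}
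\int_a^b\frac{dt}{\sqrt{(t-a)(b-t)}}=\pi\qquad(a<b).
\end{equation}
The conductance $W_{1,2}$ only moves the endpoints $a$ and $b$.

Several proofs are known. An equivalent normalization was obtained by Disertori, Spencer and Zirnbauer \cite{DSZ} from supersymmetry, and by Sabot and Tarr\`es \cite{ST} from the long-time behavior of the VRJP. The proof in \cite{STZ} integrates over the pivots of an LU decomposition, keeping track of the entries created by the elimination. The simplest earlier proof that we know is due to Letac and Weso\l owski \cite[Theorem~2.2]{LW}; see also \cite{SZ} and \cite[Appendix~A]{CZ}. It removes one vertex at a time. To close the induction it enlarges the family by a vector parameter $\eta$, and each step uses the inverse of a block matrix, the positivity of the Green function (Stieltjes' lemma), and the normalization of the inverse Gaussian law.

Removing edges instead of vertices makes all four ingredients unnecessary, because the rest of the network is left unchanged. Besides \eqref{arcsine} and $\Gamma(1/2)=\sqrt\pi$, we use only that a convex function of one variable has a supporting line. The formula with $\eta$, and with it the inverse Gaussian integral, becomes a consequence.

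Two ideas used here have precedents. Poudevigne-Auboiron \cite{Pou} also varies a single conductance while keeping the potential fixed at the other vertices. His aim is a monotone coupling, and he takes the normalization as known. Next, our criterion for a line to meet the domain of integration follows from Finsler's lemma on pairs of quadratic forms \cite{Fin}. We prove it directly with the classical substitution $x_i=\sqrt{p_i}$, which is familiar from the Donsker--Varadhan rate function and from hidden convexity in quadratic optimization \cite{BT}. We have not found the arcsine argument in the literature.

Section~\ref{sec:family} states the theorem and deduces the formula of \cite{LW}. Section~\ref{sec:vrjp} recalls its application to the VRJP. The whole proof of the theorem is in Section~\ref{sec:proof1}, which uses no result from the other sections. The application is proved in Section~\ref{sec:proof2}.

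\section{The integral and the exponential family}\label{sec:family}

Throughout, $P=(W_{i,j})_{1\le i,j\le n}$ is a symmetric matrix with non-negative entries and zero diagonal. The pairs $\{i,j\}$ with $W_{i,j}>0$ are the edges of a graph $\mathcal G$, which need not be connected. A vector appearing in a matrix expression stands for the corresponding diagonal matrix, and $A>0$ means that $A$ is positive definite.

\begin{thm}[{\cite[Theorem 1]{STZ}}]\label{thm:main}
For all $\theta\in(0,\infty)^n$,
\begin{equation}\label{main}
\Big(\frac2\pi\Big)^{n/2}\int_{\{2\beta-P>0\}}\frac{e^{-\langle\theta,\beta\rangle}}{\sqrt{\det(2\beta-P)}}\,d\beta
=\exp\Big(-\sum_{i<j}W_{i,j}\sqrt{\theta_i\theta_j}\Big)\prod_{i=1}^n\frac1{\sqrt{\theta_i}}.
\end{equation}
\end{thm}

By monotone convergence the identity extends to the case where some $\theta_i$ vanish, both sides being then infinite.

\begin{defi}
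We denote by $\nu^{W,\theta}$ the probability measure on $\{\beta\in\R^n:2\beta-P>0\}$ whose density is proportional to the integrand in \eqref{main}.
\end{defi}

The larger family of Letac and Weso\l owski consists of marginals of these measures, as observed in \cite{LW,SZ}. Their formula is thus recovered by adding a vertex.

\begin{coro}[{\cite[Theorem 2.2]{LW}}]
Let $\eta\in[0,\infty)^n$ and $G=(2\beta-P)^{-1}$. Inserting the factor $e^{-\frac12\langle\eta,G\eta\rangle}$ in the integral \eqref{main} multiplies its value by $e^{-\sum_i\eta_i\sqrt{\theta_i}}$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} with an extra vertex $0$, taking $W_{0,i}=\eta_i$ and $\theta_0=1$. The enlarged matrix is positive definite exactly when $2\beta-P>0$ and $y:=2\beta_0-\langle\eta,G\eta\rangle>0$, and its determinant is then $y\det(2\beta-P)$. Integrating $e^{-\beta_0}y^{-1/2}$ in $\beta_0$ gives $\sqrt{\pi/2}\,e^{-\frac12\langle\eta,G\eta\rangle}$.
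\end{proof}

\section{Link with the mixing measure of the VRJP}\label{sec:vrjp}

Suppose in this section that $\mathcal G$ is connected, and fix a vertex $i_0$ and $\phi\in(0,\infty)^n$. On $\{u\in\R^n:u_{i_0}=0\}$, consider the measure
\begin{multline*}
\mathcal Q^{W,\phi}_{i_0}(du)=
\exp\Big(-\frac12\sum_{i<j}W_{i,j}\big(\phi_i^2e^{u_j-u_i}+\phi_j^2e^{u_i-u_j}-2\phi_i\phi_j\big)\Big)\\
\times e^{-\sum_ju_j}\sqrt{D(W,u)}\prod_{j\ne i_0}\frac{\phi_j\,du_j}{\sqrt{2\pi}},
\end{multline*}
where $D(W,u)$ is the sum, over the spanning trees of $\mathcal G$, of the product of the edge weights $W_{i,j}e^{u_i+u_j}$. It is the mixing measure of the time-changed VRJP started at $i_0$ with initial local times $\phi$; see \cite{ST} and \cite[Theorem~2]{STZ}. We do not use this interpretation, nor do we assume that the total mass is one.

\begin{thm}[{\cite[Theorem 3]{STZ}}]\label{thm:vrjp}
Let $\beta$ have law $\nu^{W,\phi^2}$. Then $G=(2\beta-P)^{-1}$ has positive entries. Set
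\[
e^{u_j}=\frac{G(i_0,j)}{G(i_0,i_0)},\qquad\gamma=\frac1{2G(i_0,i_0)}.
\]
The field $u$ has law $\mathcal Q^{W,\phi}_{i_0}$. The variable $\gamma$ has density $\phi_{i_0}e^{-\phi_{i_0}^2\gamma}/\sqrt{\pi\gamma}$ on $(0,\infty)$, and is independent of $(u,(\beta_j)_{j\ne i_0})$.
\end{thm}

In particular $\mathcal Q^{W,\phi}_{i_0}$ has mass one. This is the fact from which \cite[Section~4]{STZ} derives the normalizing constant of the `magic formula', in answer to a question of Diaconis.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

For a symmetric matrix $A$, put $\rho(A)=(\det A)^{-1/2}$ if $A>0$, and $\rho(A)=0$ otherwise. For $n\ge2$, let $J=\operatorname{diag}(1,-1,0,\dots,0)$.

\begin{lem}\label{lem:line}
Let $H$ be a symmetric $n\times n$ matrix, $n\ge2$, with non-positive off-diagonal entries, and let $m=\det(H_{i,j})_{i,j\ge3}$, with $m=1$ if $n=2$. Then
\[
\int_\R\rho(H+tJ)\,dt=
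\begin{cases}
\pi/\sqrt m&\text{if $\langle x,Hx\rangle>0$ for all $x\ne0$ with $x_1=x_2$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Let $T=\{t:H+tJ>0\}$. Since $\langle x,Jx\rangle=x_1^2-x_2^2$, this set is empty in the second case. Assume that we are in the first case, and define
\[
g(r)=\min\{\langle x,Hx\rangle:\ \|x\|=1,\ x_1^2-x_2^2=r\},\qquad-1\le r\le1.
\]
Replacing each $x_i$ by $|x_i|$ does not increase $\langle x,Hx\rangle$, so we may restrict the minimum to $x_i=\sqrt{p_i}$, where $p$ is a probability vector with $p_1-p_2=r$. This shows that $g(0)>0$. It also shows that $g$ is convex: the constraint is linear in $(p,r)$, and $\sum_{i,j}H_{i,j}\sqrt{p_ip_j}$ is convex in $p$, by concavity of the geometric mean. A supporting line of $g$ at $0$ provides $t$ such that $g(r)+tr\ge g(0)>0$ for all $r$, and then $t\in T$.

Thus $T$ is non-empty. It is also open, convex and contained in $(-H_{1,1},H_{2,2})$, so $T=(a,b)$ with $a<b$ finite. At $a$ and $b$ the smallest eigenvalue of $H+tJ$ is zero. Since $\det(H+tJ)$ is a polynomial in $t$ with leading term $-mt^2$, it equals $m(t-a)(b-t)$, and \eqref{arcsine} concludes the proof.
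\end{proof}

We now prove the theorem. For $v\in\R^n$, the operator $-\Delta^W+v$ is the symmetric matrix with quadratic form
\begin{equation}\label{form}
\sum_{i<j}W_{i,j}(x_i-x_j)^2+\sum_iv_ix_i^2,
\end{equation}
and $Z(W)=\int_{\R^n}e^{-\frac12\sum_iv_i}\rho(-\Delta^W+v)\,dv$.

If $n\ge2$, write $(v_1,v_2)=(t,s-t)$ and, by Tonelli's theorem, integrate first in $t$. The exponential does not depend on $t$, and Lemma~\ref{lem:line} applies with $H=-\Delta^W+(0,s,v_3,\dots,v_n)$. The conductance $W_{1,2}$ appears neither in $m$ nor in the restriction of \eqref{form} to $\{x_1=x_2\}$. Hence $Z(W)$ does not depend on $W_{1,2}\in[0,\infty)$. The same holds for every pair of vertices, so that for all $n\ge1$
\[
Z(W)=Z(0)=\Big(\int_0^\infty\frac{e^{-y/2}}{\sqrt y}\,dy\Big)^n=(2\pi)^{n/2}.
\]

To return to $\beta$, set $W^\theta_{i,j}=W_{i,j}\sqrt{\theta_i\theta_j}$ and $v_i=2\theta_i\beta_i-\sum_jW^\theta_{i,j}$. Then
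\[
\sqrt\theta\,(2\beta-P)\sqrt\theta=-\Delta^{W^\theta}+v,\qquad
\langle\theta,\beta\rangle=\frac12\sum_iv_i+\sum_{i<j}W^\theta_{i,j},\qquad
d\beta=\prod_i\frac{dv_i}{2\theta_i}.
\]
The left side of \eqref{main} is therefore its right side multiplied by $(2\pi)^{-n/2}Z(W^\theta)=1$.\qed

\section{Proof of Theorem~\ref{thm:vrjp}}\label{sec:proof2}

The change of variables below is that of \cite{STZ}, see also \cite[Lemma~2.4]{LW}. It is included only to keep the application self-contained.

Let $M=2\beta-P>0$. The vector $h=G(i_0,\cdot)$ is the unique minimizer of $\frac12\langle x,Mx\rangle-x_{i_0}$. Taking absolute values of the coordinates does not increase this function, so $h\ge0$. If $h_i=0$, then $0\le(Mh)_i=-\sum_jW_{i,j}h_j$, so $h$ vanishes at the neighbors of $i$, hence everywhere. This is impossible, and since $i_0$ is arbitrary all entries of $G$ are positive.

By the definition of $(u,\gamma)$, the matrix $M$ sends the vector $e^u$ to $2\gamma\delta_{i_0}$, that is,
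\begin{equation}\label{betau}
\beta_i=\frac12\sum_jW_{i,j}e^{u_j-u_i}+\gamma\indic_{i=i_0}.
\end{equation}
Conversely, given $u$ with $u_{i_0}=0$ and $\gamma>0$, define $\beta$ by \eqref{betau}. The matrix $e^uMe^u$ then has quadratic form
\[
\sum_{i<j}W_{i,j}e^{u_i+u_j}(x_i-x_j)^2+2\gamma x_{i_0}^2,
\]
so $M>0$ by connectedness. Thus \eqref{betau} is a diffeomorphism from $\{u_{i_0}=0\}\times(0,\infty)$ onto $\{2\beta-P>0\}$.

Let $\hat M$ be $M$ without its row and column $i_0$. The matrix-tree theorem says that the corresponding minor of a weighted Laplacian $-\Delta$ is the total weight of the spanning trees, so $\det\hat M=e^{-2\sum_ju_j}D(W,u)$. Cramer's rule gives $\det M=2\gamma\det\hat M$. Moreover $\partial\beta_i/\partial\gamma=\indic_{i=i_0}$, and $\partial\beta_i/\partial u_j=-\frac12e^{-u_i}M_{i,j}e^{u_j}$ for $i,j\ne i_0$, so the Jacobian has absolute value $2^{1-n}\det\hat M$. Consequently
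\[
\Big(\frac2\pi\Big)^{n/2}\frac{d\beta}{\sqrt{\det M}}
=e^{-\sum_ju_j}\sqrt{D(W,u)}\,\frac{d\gamma}{\sqrt{\pi\gamma}}\prod_{j\ne i_0}\frac{du_j}{\sqrt{2\pi}}.
\]
By Theorem~\ref{thm:main}, $\nu^{W,\phi^2}$ is this measure multiplied by
\[
\exp\Big(-\langle\phi^2,\beta\rangle+\sum_{i<j}W_{i,j}\phi_i\phi_j\Big)\prod_i\phi_i,
\]
while \eqref{betau} gives
\[
\langle\phi^2,\beta\rangle=\phi_{i_0}^2\gamma+\frac12\sum_{i<j}W_{i,j}\big(\phi_i^2e^{u_j-u_i}+\phi_j^2e^{u_i-u_j}\big).
\]
The law of $(u,\gamma)$ is therefore the product of $\mathcal Q^{W,\phi}_{i_0}$ and the stated Gamma law. Finally, $(\beta_j)_{j\ne i_0}$ is a function of $u$ by \eqref{betau}.\qed

\begin{thebibliography}{9}

\bibitem{BT} A.~Ben-Tal and M.~Teboulle. Hidden convexity in some nonconvex quadratically constrained quadratic programming. \emph{Math. Programming} 72 (1996), 51--63.

\bibitem{CZ} A.~Collevecchio and X.~Zeng. A note on recurrence of the vertex reinforced jump process and fractional moments localization. \emph{Electron. J. Probab.} 26 (2021). arXiv:1804.02739.

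\bibitem{DSZ} M.~Disertori, T.~Spencer and M.~R. Zirnbauer. Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model. \emph{Comm. Math. Phys.} 300 (2010), 435--486.

\bibitem{Fin} P.~Finsler. \"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen. \emph{Comment. Math. Helv.} 9 (1936/37), 188--192.

\bibitem{LW} G.~Letac and J.~Weso\l owski. Multivariate reciprocal inverse Gaussian distributions from the Sabot--Tarr\`es--Zeng integral. \emph{J. Multivariate Anal.} 175 (2020). arXiv:1709.04843.

\bibitem{Pou} R.~Poudevigne-Auboiron. Monotonicity and phase transition for the VRJP and the ERRW. arXiv:1911.02181.

\bibitem{ST} C.~Sabot and P.~Tarr\`es. Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model. \emph{J. Eur. Math. Soc.} 17 (2015), 2353--2378.

\bibitem{STZ} C.~Sabot, P.~Tarr\`es and X.~Zeng. The vertex reinforced jump process and a random Schr\"odinger operator on finite graphs. \emph{Ann. Probab.} 45 (2017), 3967--3986. Theorem numbers refer to arXiv:1507.04660.

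\bibitem{SZ} C.~Sabot and X.~Zeng. A random Schr\"odinger operator associated with the vertex reinforced jump process on infinite graphs. \emph{J. Amer. Math. Soc.} 32 (2019), 311--349.

\end{thebibliography}
\end{document}
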